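\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calR}{\mathcal R}
\newcommand{\calL}{\mathcal L}
\newcommand{\tg}{\mathbf g}
\newcommand{\tH}{\mathbf h}
\newcommand{\tv}{\mathbf v}
\newcommand{\ts}{\mathbf s}
\newcommand{\rn}{\mathring{\nabla}}
\newcommand{\sG}{\mathsf{\Gamma}}
\newcommand{\rL}{\Delta_{\mathbf h}^{\prime}}
\newcommand{\RicH}{\Ric_{\mathcal H}}
\newcommand{\RicHV}{\Ric_{\mathcal{HV}}}
\newcommand{\rH}{\rho_{\mathcal H}}
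\newcommand{\rV}{\rho_{\Delta_{\mathbf h}^{\prime}\mathbf v^*}}
\newcommand{\MHV}{\mathscr M_{\mathcal{HV}}}
\newcommand{\MV}{\mathscr M_{\mathring{\nabla}\mathbf v^*}}
\newcommand{\mR}{m_{\mathcal R}}
\newcommand{\dtt}{\frac{d^2}{dt^2}\Big|_{t=0}}

\title[Curvature-dimension inequalities from horizontal geodesics]{Curvature-dimension inequalities on sub-Riemannian manifolds obtained from variations of horizontal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17 (58J35, 53C12)}
\keywords{Sub-Riemannian geometry; Curvature-dimension inequality; Riemannian foliations; Jacobi fields}

\begin{document}

\begin{abstract}
We give a short proof of the generalized curvature-dimension inequality of Grong and Thalmaier for sub-Laplacians on Riemannian foliations, with the same constants. We write the sub-Laplacian as a sum of second derivatives along horizontal geodesics and move these geodesics in the direction of the gradient. The iterated carr\'e du champ then becomes a sum of squares minus the second derivatives of the squared lengths of the variation fields. No Bochner or Weitzenb\"ock formula, Bianchi identity or normal frame is needed, and the vertical bundle does not have to be integrable.
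\end{abstract}

\maketitle

\section{Introduction}

A lower bound $\rho$ for the Ricci curvature of an $n$-dimensional Riemannian manifold can be read in two ways. Analytically, it is the curvature-dimension inequality
$$\sG_2(f):=\tfrac12\Delta\|\operatorname{grad}f\|^2-\langle\operatorname{grad}f,\operatorname{grad}\Delta f\rangle\geq\frac1n(\Delta f)^2+\rho\|\operatorname{grad}f\|^2$$
of Bakry and \'Emery~\cite{BaEm85}. Geometrically, it limits how fast, on average, two geodesics can separate when they leave nearby points in parallel directions. The second reading underlies the coupling of Brownian motions by parallel transport~\cite{Ken86,Cra91} and the coarse Ricci curvature of~\cite{Oll09}.

For sub-Laplacians, Baudoin and Garofalo~\cite{BaGa17} introduced a one-parameter family of inequalities that also involves a vertical gradient, and proved it in the presence of transverse symmetries. Grong and Thalmaier~\cite[Theorem~3.5]{GrTh16a} established a more general inequality for Riemannian foliations whose leaves need not be totally geodesic. Their result is Theorem~\ref{th:CD} below. It yields spectral gap estimates and, under further hypotheses, the semigroup bounds of~\cite{GrTh16b}.

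The earlier proofs of such inequalities that we know of commute derivatives of $df$ and collect the resulting curvature and torsion terms. In~\cite{GrTh16a}, this is done in specially constructed frames, with the help of the Bianchi identity. Baudoin, Kim and Wang~\cite{BKW16} treat totally geodesic foliations of Yang-Mills type through a family of Weitzenb\"ock formulas. A short derivation of a Weitzenb\"ock formula for adjoint connections, going back to~\cite{EJL99}, is found in~\cite[Proposition~3.1]{GrTh19}; to reach Theorem~\ref{th:CD} from it, one still has to expand the rough sub-Laplacian of the adjoint connection against a metric that is not parallel. Building on~\cite{Hla12}, Baudoin and Yang~\cite{BaYa26} recently obtained Bochner formulas and curvature-dimension inequalities for the divergence form horizontal Laplacian, without assuming that the metric is bundle-like.

We will start from the geometric reading instead. Let $Z$ be the gradient of $f$ for the metric $\tg_\ell$ in which the vertical part is divided by $\ell>0$. Take $n$ orthonormal horizontal geodesics through a point, move them parallel to themselves in the direction of $Z$, and let $J_1,\dots,J_n$ be the variation fields. Exchanging two partial derivatives of a real-valued function shows that the left side of the curvature-dimension inequality equals
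\begin{equation}\label{idea}
\frac12\sum_{i=1}^n\dtt\left(\|Z-J_i\|_{\tg_\ell}^2-\|J_i\|_{\tg_\ell}^2\right).
\end{equation}
Since $Z-J_i$ vanishes at $t=0$, the first term is a sum of squares. The second term depends on $f$ only through the single vector $J_i(0)$, and is read off from the Jacobi equation. Third derivatives of $f$ are therefore never computed, and the mixed second derivatives, which must otherwise be absorbed by completing a square, are inside a square from the outset.

Several ingredients are borrowed. The variation is the infinitesimal form of the parallel coupling mentioned above. Such couplings are dual to gradient estimates~\cite{Kuw10}, and were used on foliations with minimal leaves in~\cite{Bau25}. For the description of sub-Laplacians by second derivatives along geodesics, see~\cite{GoLa16,BNR17}. In Riemannian geometry, Bochner's formula has also been derived from the distortion of volume in the direction of the gradient, see~\cite[Chapter~14]{Vil09} and~\cite{Lin13}. The splitting of the horizontal Hessian and the closing elementary estimates are those of~\cite{BaGa17,GrTh16a}. Our contribution is the use of~\eqref{idea} in place of the Bochner computation.

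In Section~\ref{sec:Def}, we define the sub-Laplacian and verify the two properties of its connection that we need. The inequality is stated and proved in Section~\ref{sec:CD}. Section~\ref{sec:Ex} illustrates the argument on Carnot groups.

\subsection{Notations and conventions}
All objects are smooth. The torsion and curvature of a connection $\nabla$ are $T^\nabla(A,B)=\nabla_AB-\nabla_BA-[A,B]$ and $R^\nabla(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$, and we put $\nabla^2_{A,B}=\nabla_A\nabla_B-\nabla_{\nabla_AB}$. For a map $\gamma(s,t)$ into the manifold and a vector field $W$ along it, the covariant derivatives $D_s,D_t$ satisfy the standard rules
\begin{equation}\label{rules}
D_t\partial_s\gamma-D_s\partial_t\gamma=T^\nabla(\partial_t\gamma,\partial_s\gamma),\qquad
[D_t,D_s]W=R^\nabla(\partial_t\gamma,\partial_s\gamma)W.
\end{equation}
A prime on a vector field along a curve denotes $D_t$. Inner products and norms without a subscript refer to the Riemannian metric $\tg$ introduced below.

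\section{Metric-preserving complements and sub-Laplacians}\label{sec:Def}

\subsection{The connection of a metric-preserving complement}
Let $(M,\calH,\tH)$ be a sub-Riemannian manifold, so that $\tH$ is a positive definite metric on a subbundle $\calH\subseteq TM$ of rank $n$. Fix a complement $\calV$ of $\calH$ and a metric $\tv$ on~$\calV$. Vectors in $\calH$ are called horizontal and vectors in $\calV$ vertical, and $w=w^\calH+w^\calV$ denotes the corresponding decomposition. Put $\tg=\pr_\calH^*\tH+\pr_\calV^*\tv$. The co-metrics $\tH^*$ and $\tv^*$ are regarded as symmetric bilinear forms on $T^*M$.

We assume throughout that $\calV$ is \emph{metric-preserving}, meaning that
\begin{equation}\label{mp}
(\calL_V\pr_\calH^*\tH)(A,A)=0,\qquad V\in\Gamma(\calV),\ A\in\Gamma(\calH).
\end{equation}
If $\calV$ is integrable, this is the condition $\calL_V\pr_\calH^*\tH=0$ of~\cite{GrTh16a}, and it says that the leaves of $\calV$ form a Riemannian foliation of $(M,\tg)$. With $\nabla$ the Levi-Civita connection of $\tg$, define
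\begin{align*}
\rn_AB&=(\nabla_{A^\calH}B^\calH)^\calH+(\nabla_{A^\calV}B^\calV)^\calV+[A^\calV,B^\calH]^\calH+[A^\calH,B^\calV]^\calV,\\
\calR(A,B)&=[A^\calH,B^\calH]^\calV.
\end{align*}

\begin{lemma}\label{lemma:conn}
\begin{enumerate}[\rm(a)]
\item The connection $\rn$ preserves $\calH$, $\calV$ and $\tH$.
\item If $A$ is horizontal, then $T^{\rn}(A,B)=-\calR(A,B)$ for every $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both subbundles are preserved by definition. The derivative of $\tH$ in horizontal directions vanishes because $\nabla\tg=0$. For $V$ vertical and $A$ horizontal, $(\rn_V\tH)(A,A)=V\tH(A,A)-2\tH([V,A]^\calH,A)$, which is the left side of~\eqref{mp}. In~(b), the torsion is $[A,B]^\calH-[A,B]=-\calR(A,B)$ for horizontal $B$, and $[A,B]^\calV-[B,A]^\calH-[A,B]=0$ for vertical $B$.
\end{proof}

In particular, $R^{\rn}(\cdot,\cdot)$ preserves $\calH$ and $\calV$ and is skew-symmetric on $\calH$. The metric $\tv$ need not be parallel.

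\subsection{The sub-Laplacian along geodesics}
Let $e_1,\dots,e_n$ be an orthonormal basis of $\calH_y$. The \emph{sub-Laplacian of $\calV$} is given at $y$ by $\rL=\sum_i\rn^2_{e_i,e_i}$, on tensors as well as on functions. Write $\exp$ for the exponential map of $\rn$. Along a geodesic of $\rn$ with initial velocity $e$, we have $D_t^2|_{t=0}=\rn^2_{e,e}$. Hence
\begin{equation}\label{Lgeod}
\rL\phi(y)=\sum_{i=1}^n\dtt\phi\big(\exp_y(te_i)\big),\qquad\phi\in C^\infty(M).
\end{equation}

\section{Horizontal geodesics and the curvature-dimension inequality}\label{sec:CD}

\subsection{Statement of the inequality}
Put $L=\rL$. For $\ts^*=\tH^*$ or $\ts^*=\tv^*$, let
$$\sG^{\ts^*}(f)=\ts^*(df,df),\qquad\sG_2^{\ts^*}(f)=\tfrac12L\sG^{\ts^*}(f)-\ts^*(df,dLf).$$
We list the bounds of~\cite[Section~3.2]{GrTh16a}, written out in an orthonormal basis $e_1,\dots,e_n$ of $\calH_x$. They are assumed for all $x\in M$, $X\in\calH_x$, $Y\in\calV_x$, $w\in T_xM$ and $p\in T_x^*M$.
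\begin{enumerate}[(i)]
\item The tensor $\calR$ is bounded, and $\tv$ has been scaled so that
$$\sum_i\|\calR(e_i,X)\|^2\leq\|X\|^2.$$
We let $\mR\geq0$ be a constant with $\sum_{i<j}p(\calR(e_i,e_j))^2\geq\mR^2\,\tv^*(p,p)$.
\item For some $\rH\in\mathbb R$,
$$\RicH(w,w):=\sum_i\langle R^{\rn}(e_i,w)w,e_i\rangle\geq\rH\|w^\calH\|^2.$$
\item For some $\MV\geq0$ and $\rV\in\mathbb R$,
$$\sum_i\|(\rn_{e_i}\tv^*)(p,\cdot)\|^2\leq\MV^2\,\tv^*(p,p),\qquad(\rL\tv^*)(p,p)\geq\rV\,\tv^*(p,p).$$
Here $(\rn_{e_i}\tv^*)(p,\cdot)$ is a vertical vector. The first bound holds in particular for the constant $\MV=\sup_M\|\rn\tv^*\|$ used in~\cite{GrTh16a}.
\item For some $\MHV\geq0$,
$$\RicHV(X+Y,X+Y):=\sum_i\langle(\rn_{e_i}\calR)(e_i,X),Y\rangle\geq-2\MHV\|X\|\|Y\|.$$
This agrees with the definition by a trace over $TM$, since $\rn_w\calR$, like $\calR$, has vertical values and vanishes on vertical arguments.
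\end{enumerate}

\begin{theorem}[Grong and Thalmaier]\label{th:CD}
Assume \eqref{mp} and {\rm(i)--(iv)}. For every $f\in C^\infty(M)$, $\ell>0$ and $c>0$,
\begin{equation}\tag{\textsf{CD*}}\label{CDstar}
\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)\geq\frac1n(Lf)^2+\Big(\rho_1-\frac1\ell\Big)\sG^{\tH^*}(f)+(\rho_{2,0}+\ell\rho_{2,1})\sG^{\tv^*}(f),
\end{equation}
where $n=\rank\calH$ and
$$\rho_1=\rH-\frac1c,\qquad\rho_{2,0}=\frac12\mR^2-c(\MHV+\MV)^2,\qquad\rho_{2,1}=\frac12\rV-\MV^2.$$
If $\MHV=\MV=0$, the terms containing $c$ may be omitted.
\end{theorem}

The proof occupies the next two subsections.

\subsection{A parallel family of horizontal geodesics}
Fix $f$, $\ell$ and a point $x\in M$. Let $X$ and $Y$ be the horizontal and vertical parts of the $\tg$-gradient of $f$, so that $\|X\|^2=\sG^{\tH^*}(f)$ and $\|Y\|^2=\sG^{\tv^*}(f)$. The gradient of $f$ with respect to $\tg_\ell=\pr_\calH^*\tH+\ell^{-1}\pr_\calV^*\tv$ is $Z=X+\ell Y$, and
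\begin{equation}\label{G2}
\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)=\tfrac12L\|Z\|_{\tg_\ell}^2-Z(Lf).
\end{equation}

Choose a curve $\sigma(s)$ with $\sigma(0)=x$ and $\dot\sigma(0)=Z|_x$. By Lemma~\ref{lemma:conn}~(a), parallel transport of an orthonormal basis $e_1,\dots,e_n$ of $\calH_x$ gives an orthonormal basis $e_1(s),\dots,e_n(s)$ of $\calH_{\sigma(s)}$. For small $s$ and $t$, define
$$\gamma_i(s,t)=\exp_{\sigma(s)}\big(te_i(s)\big),\qquad J_i(t)=\partial_s\gamma_i(0,t).$$
Thus $J_i$ is a vector field along the geodesic $t\mapsto\gamma_i(0,t)$, and $J_i(0)=Z|_x$.

\begin{lemma}\label{lemma:key}
With $Z$ evaluated along $\gamma_i(0,t)$ in the $i$-th term, we have at $x$
$$\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)=\frac12\sum_{i=1}^n\dtt\left(\|Z-J_i\|_{\tg_\ell}^2-\|J_i^\calH\|^2-\frac1\ell\|J_i^\calV\|^2\right).$$
\end{lemma}

\begin{proof}
By~\eqref{Lgeod}, $Lf(\sigma(s))=\sum_i\partial_t^2|_{t=0}f(\gamma_i(s,t))$. Differentiating at $s=0$ gives
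$$Z(Lf)(x)=\sum_i\dtt df(J_i)=\sum_i\dtt\tg_\ell(Z,J_i).$$
Apply~\eqref{Lgeod} also to $\phi=\|Z\|^2_{\tg_\ell}$, insert both expressions in~\eqref{G2}, and use $\|Z\|_{\tg_\ell}^2-2\tg_\ell(Z,J_i)=\|Z-J_i\|_{\tg_\ell}^2-\|J_i\|_{\tg_\ell}^2$.
\end{proof}

\begin{lemma}\label{lemma:Jacobi}
At $t=0$,
\begin{align*}
J_i^\calH&=X,&(J_i^\calH)'&=0,&(J_i^\calH)''&=R^{\rn}(e_i,Z)e_i,\\
J_i^\calV&=\ell Y,&(J_i^\calV)'&=-\calR(e_i,X),&(J_i^\calV)''&=-(\rn_{e_i}\calR)(e_i,X).
\end{align*}
\end{lemma}

\begin{proof}
The velocity $E=\partial_t\gamma_i$ satisfies $D_tE=0$ and equals $e_i(s)$ at $t=0$. Hence $E$ is horizontal, and so is $D_sE$. By~\eqref{rules} and Lemma~\ref{lemma:conn}~(b), $J_i'=D_sE-\calR(E,J_i)$. Its horizontal and vertical parts are
$$(J_i^\calH)'=D_sE,\qquad(J_i^\calV)'=-\calR(E,J_i^\calH).$$
At $t=0$ we have $D_sE=0$, since $e_i(s)$ is parallel. Differentiating both equations once more, with $D_tE=0$ and $D_tD_sE=R^{\rn}(E,J_i)E$, gives the last column.
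\end{proof}

\subsection{Proof of Theorem~\ref{th:CD}}
We bound the three terms of Lemma~\ref{lemma:key} in turn, using Lemma~\ref{lemma:Jacobi}. Everything is evaluated at $x$.

\smallskip
\emph{The term $Z-J_i$.} This field vanishes at $t=0$, so half the second derivative of its squared length is $\|(Z-J_i)'(0)\|^2_{\tg_\ell}$. The horizontal part of $(Z-J_i)'(0)$ is $\rn_{e_i}X$, which has components $\rn^2_{e_i,e_j}f$ because $\tH$ is parallel. The matrix $(\rn^2_{e_i,e_j}f)$ has trace $Lf$, and its skew-symmetric part is $\frac12df(\calR(e_i,e_j))$ by Lemma~\ref{lemma:conn}~(b). Therefore, by~(i),
\begin{equation}\label{term1}
\frac12\sum_i\dtt\|Z-J_i\|^2_{\tg_\ell}\geq\sum_{i,j}(\rn^2_{e_i,e_j}f)^2\geq\frac1n(Lf)^2+\frac12\mR^2\|Y\|^2.
\end{equation}

\smallskip
\emph{The term $J_i^\calH$.} As $\tH$ is parallel, $R^{\rn}(e_i,Z)$ is skew-symmetric on $\calH$ and $R^{\rn}(e_i,Z)Y$ is vertical, (ii) gives
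\begin{equation}\label{term2}
-\frac12\sum_i\dtt\|J_i^\calH\|^2=-\sum_i\langle R^{\rn}(e_i,Z)e_i,X\rangle=\RicH(Z,Z)\geq\rH\|X\|^2.
\end{equation}

\smallskip
\emph{The term $J_i^\calV$.} Transport an orthonormal basis of $\calV_x$ in parallel along $\gamma_i(0,t)$. In this basis, let $u(t)$ be the coordinate vector of $J_i^\calV$ and $Q(t)$ the matrix of $\tv^*$. Then $\|J_i^\calV\|^2=u\cdot Q^{-1}u$, and $Q'(0)$, $Q''(0)$ are the matrices of $\rn_{e_i}\tv^*$ and $\rn^2_{e_i,e_i}\tv^*$. Since $Q(0)=I$, at $t=0$ we have $(Q^{-1})'=-Q'$ and $(Q^{-1})''=2(Q')^2-Q''$, so that
$$\tfrac12(u\cdot Q^{-1}u)''=|Q'u-u'|^2-\tfrac12\,u\cdot Q''u+u\cdot u''.$$
Insert the second row of Lemma~\ref{lemma:Jacobi} and sum over $i$. By the triangle inequality, (i), (iii) and~(iv),
\begin{equation}\label{term3}
\begin{aligned}
-\frac1{2\ell}\sum_i\dtt\|J_i^\calV\|^2
&=-\frac1\ell\sum_i\big\|\ell(\rn_{e_i}\tv^*)(df,\cdot)+\calR(e_i,X)\big\|^2\\
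&\quad+\frac\ell2(\rL\tv^*)(df,df)+\RicHV(X+Y,X+Y)\\
&\geq-\frac1\ell\big(\ell\MV\|Y\|+\|X\|\big)^2\\
&\quad+\frac\ell2\rV\|Y\|^2-2\MHV\|X\|\|Y\|.
\end{aligned}
\end{equation}

\smallskip
The sum of \eqref{term1}, \eqref{term2} and \eqref{term3} is
\begin{align*}
\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)&\geq\frac1n(Lf)^2+\Big(\rH-\frac1\ell\Big)\|X\|^2+\Big(\frac12\mR^2+\ell\rho_{2,1}\Big)\|Y\|^2\\
&\quad-2(\MHV+\MV)\|X\|\|Y\|.
\end{align*}
The last term is at least $-c^{-1}\|X\|^2-c(\MHV+\MV)^2\|Y\|^2$, and it vanishes when $\MHV=\MV=0$. This proves~\eqref{CDstar}.\qed

\subsection{On the integrability of $\calV$}
The geodesics $\gamma_i$ are horizontal, so the torsion was only evaluated on pairs containing a horizontal vector. This is why integrability of $\calV$ played no part. In~\cite[Section~3.8]{GrTh16a}, non-integrable complements are treated separately, under a trace condition which ensures that $\RicH(w,w)$ depends only on $w^\calH$. The proof above needs nothing beyond~(ii).

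\begin{remark}
As in~\cite{GrTh16a}, hypothesis~(ii) is stated for all $w\in TM$. For integrable $\calV$, it is enough to check it on horizontal vectors, cf.~\cite[Proposition~3.4]{GrTh16a}. Indeed, the torsion is then $-\calR$, which has vertical values. By the first Bianchi identity, $R^{\rn}(e,Y)X+R^{\rn}(Y,X)e+R^{\rn}(X,e)Y$ is vertical for $e,X\in\calH_x$ and $Y\in\calV_x$. Pairing with $e$ gives $\langle R^{\rn}(e,Y)X,e\rangle=0$, whence $\RicH(X+Y,X+Y)=\RicH(X,X)$. This fact was not used in the proof.
\end{remark}

\section{Examples}\label{sec:Ex}

Consider a Carnot group with a left-invariant metric, where $\calH$ is the first layer and $\calV$ is the sum of the others. Condition~\eqref{mp} holds, and a left-invariant orthonormal basis $A_1,\dots,A_n$ of $\calH$ is $\rn$-parallel. Hence $\gamma_i(s,t)$ is the product of $\sigma(s)$ with the one-parameter subgroup of $A_i$. In the left trivialization,
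$$J_i(t)=e^{-t\ad A_i}Z|_x,$$
and $\|J_i\|^2_{\tg_\ell}$ is an explicit polynomial in $t$.

\begin{example}[Heisenberg group]
Let $A_1,A_2,V$ be orthonormal with $[A_1,A_2]=V$. Then $J_1=Z-t(A_2f)V$ and $J_2=Z+t(A_1f)V$, with coefficients frozen at $x$. Lemma~\ref{lemma:key} and~\eqref{term1} give the inequality of~\cite{BaGa17},
$$\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)\geq\frac12(Lf)^2-\frac1\ell\sG^{\tH^*}(f)+\frac12(Vf)^2.$$
\end{example}

\begin{example}[Engel group]
Let $A_1,A_2,V_1,V_2$ be orthonormal, with nonzero brackets $[A_1,A_2]=V_1$ and $[A_1,V_1]=V_2$. The leaves of $\calV$ are not totally geodesic. We have
$$J_1=Z-t\big((A_2f)V_1+\ell(V_1f)V_2\big)+\tfrac{t^2}2(A_2f)V_2,\qquad J_2=Z+t(A_1f)V_1.$$
Keeping the skew-symmetric part of the Hessian in~\eqref{term1} as it is, we find
$$\sG_2^{\tH^*}(f)+\ell\,\sG_2^{\tv^*}(f)\geq\frac12(Lf)^2-\frac1\ell\sG^{\tH^*}(f)+\Big(\frac12-\ell\Big)(V_1f)^2-(A_2f)(V_2f).$$
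The mixed term and the term linear in $\ell$ correspond to the contributions of $\MHV+\MV$ and $\rho_{2,1}$ in Theorem~\ref{th:CD}.
\end{example}

\end{document}
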